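# A short proof that bounded ratios of ternary Lorentzian polynomials come from quadratic derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gan, Liu, Wang and Wu proved that, for every ternary M-convex support, the bounded coefficient ratios of Lorentzian polynomials are generated by those of their quadratic derivatives. We give a one-page proof that treats all supports at once and quotes only the spectral theorem and Farkas' lemma. It rests on a criterion for 3×3 Lorentzian matrices, obtained by splitting an eigenvector into its positive and negative parts. The same criterion gives the formula for the optimal bounding constants.

## 1. Introduction

### The theorem

Let $\Delta^d=\{\alpha\in\mathbb Z_{\ge0}^3:\alpha_1+\alpha_2+\alpha_3=d\}$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. A nonempty set $S\subseteq\Delta^d$ is *M-convex* if it satisfies the exchange axiom: whenever $\alpha,\alpha'\in S$ and $\alpha_j>\alpha'_j$, there is an $i$ with $\alpha_i<\alpha'_i$ such that $\alpha-e_j+e_i$ and $\alpha'+e_j-e_i$ lie in $S$.

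Fix such an $S$, with $d\ge2$. We identify a polynomial $\sum_{\alpha\in S}c_\alpha z^\alpha/\alpha!$ having positive coefficients with the vector $c\in\mathbb R^S_{>0}$, and we put $c_\alpha=0$ for $\alpha\notin S$. For $\beta\in\Delta^{d-2}$, the quadratic derivative $\partial^\beta c=(c_{\beta+\eta})_\eta$ has support and Hessian
$$
S_\beta=\{\eta\in\Delta^2:\beta+\eta\in S\},\qquad P_\beta=(c_{\beta+e_i+e_j})_{i,j=1}^3 .
$$
Throughout, $\beta$ ranges over the indices with $S_\beta\neq\varnothing$. Each such $S_\beta$ inherits the exchange axiom from $S$.

The polynomial is *Lorentzian* if every $P_\beta$ has at most one positive eigenvalue, counted with multiplicity. This is the definition used in [4], and it agrees with that of Brändén and Huh [3, Theorem 2.25]. Let $\mathcal L(S)$ be the set of Lorentzian $c\in\mathbb R^S_{>0}$. For $w\in\mathbb R^S$ put
$$
c^w=\prod_{\alpha\in S}c_\alpha^{w_\alpha},\qquad B_S(w)=\sup_{c\in\mathcal L(S)}c^w,\qquad \operatorname{BR}(S)=\{w:B_S(w)<\infty\}.
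$$
The convex cone $\operatorname{BR}(S)$ is the cone of *bounded ratios*.

Let $\iota_\beta:\mathbb R^{S_\beta}\to\mathbb R^S$ shift indices by $\beta$ and extend by zero. Directly from the definitions,
$$
c\in\mathcal L(S)\iff \partial^\beta c\in\mathcal L(S_\beta)\text{ for all }\beta,\qquad\text{and}\qquad c^{\iota_\beta v}=(\partial^\beta c)^v. \tag{1}
$$
The cone generated by the bounded ratios of the quadratic derivatives is
$$
K(S)=\sum_\beta\iota_\beta\operatorname{BR}(S_\beta).
$$

**Theorem 1** (Chen–Gan–Liu–Wang–Wu [4, Theorem 1]). *For every $d\ge2$ and every M-convex $S\subseteq\Delta^d$, one has $\operatorname{BR}(S)=K(S)$.*

### Previous proofs

Huang, Huh, Soskin and Wang [7] determined the bounded ratios of quadratics with full support. Bathija, Rohatgi and Soskin [2] proved Theorem 1 for $S=\Delta^d$, independently of [4]. For arbitrary $S$, I know of three routes.

1. **Classification** [4, §3]. One lists the ten nonempty quadratic supports up to symmetry. Cauchy interlacing gives a determinant test, which is worked out in five cases. One then checks in each case that generator ratios at most $1$ force the Lorentzian property, computes the five local cones, and applies cone separation.

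2. **Tropicalization.** Baldi and Kummer [1] show that $\operatorname{BR}(S)$ is dual to the set of M-convex functions, in any number of variables. They use Puiseux series, curve selection, and the tropicalization theorem [3, Theorem 3.20]. Theorem 1 then follows from Murota's local exchange theorem [8, Theorem 6.4] and cone duality.

3. **Discrete concavity.** The method used for four-variable cubics in [5, §3] also applies in three variables. It combines cone separation with three quoted results: the bounds on quadratic ratios, the local exchange theorem, and the theorem that M-concave functions exponentiate to Lorentzian polynomials [3, Theorem 3.14].

### What is new

The new ingredient is Lemma 2 below. It expresses the Lorentzian condition as an inequality between two sums whose corresponding terms are the numerators and denominators of the generating ratios. The lemma holds whatever entries of the matrix vanish, and both inclusions in Theorem 1 can be read off from it.

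The proof therefore needs no list of supports, no 3×3 determinant, no interlacing, and no theorem about Lorentzian polynomials or M-concave functions. It is contained entirely in Section 2. Section 3, which is not needed for Theorem 1, gives short proofs of the other two theorems in the introduction of [4].

Three ideas in Section 2 are borrowed. Exponentiating a separating vector is the final step in [4], which credits [2, 7]. The link between reverse Cauchy–Schwarz inequalities and having at most one positive eigenvalue is classical; see, for example, [9]. Splitting an eigenvector by sign is the device behind nodal domain theorems such as Fiedler's [6].

## 2. Proof of Theorem 1

**Lemma 2.** *A symmetric $3\times3$ matrix $P=(p_{ij})$ with nonnegative entries has at most one positive eigenvalue if and only if*
$$
\sum_{j,k\ne i}p_{ii}\,p_{jk}\,x_jx_k\ \le\ \sum_{j,k\ne i}p_{ij}\,p_{ik}\,x_jx_k \tag{$*$}
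$$
*for every $i$ and every $x\in\mathbb R^3_{\ge0}$ with $x_i=0$.*

*Proof.* Write $[x,y]=x^{\mathsf T}Py$. Then $(*)$ reads $[e_i,e_i]\,[x,x]\le[e_i,x]^2$. If this fails, the form is positive definite on the plane spanned by $e_i$ and $x$, so $P$ has at least two positive eigenvalues.

Conversely, suppose that $P$ has two orthogonal eigenvectors with positive eigenvalues. Then there are nonzero vectors $x,y\ge0$ with disjoint supports, and numbers $\lambda,\mu>0$, such that
$$
P(x-y)=\lambda x-\mu y .
$$
Indeed, if one of the eigenvectors has entries of both signs, take its positive and negative parts. Otherwise both eigenvectors may be taken nonnegative. Being orthogonal, they then have disjoint supports, and we take them as $x$ and $y$.

Taking the dot product of this equation with $x$, and then with $y$, gives
$$
[x,x]>[x,y]\qquad\text{and}\qquad[y,y]>[x,y].
$$
Since $[x,y]\ge0$, we get $[x,x]\,[y,y]>[x,y]^2$. Of two disjoint nonempty subsets of $\{1,2,3\}$, one is a singleton. So we may assume that $y$ is a positive multiple of some $e_i$, and then $(*)$ fails. ∎

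**The generators.** Write $P_\beta=(p_{ij})$, and let $j,k\ne i$, where $j=k$ is allowed. Then
$$
p_{ii}\,p_{jk}>0\quad\Longrightarrow\quad p_{ij}\,p_{ik}>0. \tag{2}
$$
This is the exchange axiom for $\alpha=\beta+e_j+e_k$ and $\alpha'=\beta+2e_i$, because $i$ is the only coordinate in which $\alpha$ is smaller than $\alpha'$. Whenever $p_{ii}p_{jk}>0$, a condition that depends only on the support, we call
$$
\frac{p_{ii}\,p_{jk}}{p_{ij}\,p_{ik}}
$$
an *elementary ratio*. Let $G\subseteq\mathbb R^S$ be the finite set of exponent vectors of the elementary ratios, for all $\beta$. We use the convention $\operatorname{Cone}\varnothing=\{0\}$.

**Proof of Theorem 1.** We show that
$$
\operatorname{Cone}G\ \subseteq\ K(S)\ \subseteq\ \operatorname{BR}(S)\ \subseteq\ \operatorname{Cone}G .
$$

For the first inclusion, fix an elementary ratio at $\beta$, with indices $i,j,k$. Let $P$ be the Hessian of any member of $\mathcal L(S_\beta)$, and put $x=e_j/p_{ij}+e_k/p_{ik}$ in $(*)$. This gives
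$$
2\,\frac{p_{ii}\,p_{jk}}{p_{ij}\,p_{ik}}\ \le\ p_{ii}\,[x,x]\ \le\ [e_i,x]^2=4 .
$$
So the ratio is bounded on $\mathcal L(S_\beta)$, and its exponent vector lies in $K(S)$.

The second inclusion is immediate from (1).

For the third, let $w\notin\operatorname{Cone}G$. By Farkas' lemma there is $q\in\mathbb R^S$ with $\langle w,q\rangle>0$ and $\langle g,q\rangle\le0$ for all $g\in G$. For $t\ge0$ put $c_\alpha=e^{tq_\alpha}$ for $\alpha\in S$. Every elementary ratio of $c$ is then at most $1$, so for every $P_\beta$ the inequality $(*)$ holds term by term. By Lemma 2, $c\in\mathcal L(S)$. But $c^w=e^{t\langle w,q\rangle}\to\infty$ as $t\to\infty$. Hence $w\notin\operatorname{BR}(S)$. ∎

**Remark (explicit generators).** The proof also shows that the elementary ratios generate $\operatorname{BR}(S)$. Those with $j\ne k$ are the *triangular ratios* of [7]. If $S_\beta$ admits a triangular ratio, then all off-diagonal entries of $P_\beta$ are positive. In that case the elementary ratios with $j=k$ are redundant, since for $\{i,j,l\}=\{1,2,3\}$,
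$$
\frac{p_{ii}p_{jj}}{p_{ij}^2}=\frac{p_{ii}p_{jl}}{p_{ij}p_{il}}\cdot\frac{p_{jj}p_{il}}{p_{ij}p_{jl}} .
$$
Discarding these redundant ratios leaves exactly the generators in [4, Corollaries 3.5 and 3.7].

**Remark (why three variables).** The number of variables matters only in the last two sentences of the proof of Lemma 2. In size four, the supports of $x$ and $y$ can both have two elements, and the lemma is false. For example, take zero diagonal, $p_{12}=p_{34}=3$, and all other entries above the diagonal equal to $1$. This symmetric matrix satisfies $(*)$ but has the eigenvalues $5$ and $1$. Theorem 1 itself fails for four-variable quartics [5].

## 3. The two companion theorems

### Optimal constants

**Theorem 3** ([4, Theorem 2]; for full support, also [2, Theorem B]). *For every $w\in\operatorname{BR}(S)$,*
$$
B_S(w)=\min\Big\{\prod_\beta B_{S_\beta}(v_\beta)\ :\ v_\beta\in\operatorname{BR}(S_\beta),\ \ \sum_\beta\iota_\beta v_\beta=w\Big\}.
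$$

To obtain the formulation in [4], write each $v_\beta$ as a combination of generators of $\operatorname{BR}(S_\beta)$ with weights $\mu_\beta\ge0$. In the notation of that paper, $\log B_{S_\beta}(v_\beta)=h_{S_\beta}(\mu_\beta)$, and the constraint is $M_S^{\mathsf T}\mu=w$.

As in [2, 4], the proof is by convex duality, and the interior point below is taken from those papers. The simplification is in the convexity step. In [4] it is checked case by case, with the full-support case quoted from [2]. Here it follows from $(*)$ by a substitution.

*Proof.* By (1), $B_S(w)$ is at most each of the products. We must find a decomposition for which the reverse inequality holds. Let $A_\beta\subseteq\mathbb R^{S_\beta}$ be the image of $\mathcal L(S_\beta)$ under the coordinatewise logarithm, and let $D=\prod_\beta A_\beta$. Define
$$
\pi:\mathbb R^S\to\prod_\beta\mathbb R^{S_\beta},\qquad(\pi a)_{\beta,\eta}=a_{\beta+\eta}.
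$$
Then $\pi^{\mathsf T}v=\sum_\beta\iota_\beta v_\beta$, and $e^a\in\mathcal L(S)$ if and only if $\pi a\in D$.

*Convexity.* Fix $\beta$ and $i$. If $p_{ii}=0$, then $(*)$ is automatic. Otherwise let $N=\{j\ne i:p_{ij}>0\}$, a set determined by the support. By (2), all nonzero terms of $(*)$ have $j,k\in N$. Substituting $x_j=s_j/p_{ij}$ for $j\in N$ turns $(*)$ into
$$
\sum_{j,k\in N}\frac{p_{ii}\,p_{jk}}{p_{ij}\,p_{ik}}\,s_js_k\ \le\ \sum_{j,k\in N}s_js_k\qquad\text{for all }s\in\mathbb R^N_{\ge0}.
$$
Each quotient is either identically zero or the exponential of a linear function of the logarithms of the coefficients. So each $s$ imposes a convex condition on these logarithms. Hence every $A_\beta$ is convex, and so is $D$.

*An interior point.* Put $q_\alpha=-(\alpha_1^2+\alpha_2^2+\alpha_3^2)$. Every elementary ratio of $e^q$ equals $e^{-2}$ or $e^{-4}$. At all points near $\pi q$ the elementary ratios remain below $1$, so $(*)$ holds term by term. Thus $\pi q$ is an interior point of $D$. In particular, $\mathcal L(S)\ne\varnothing$.

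*Separation.* If $w=0$, take all $v_\beta=0$. Otherwise put $m=\log B_S(w)$. The nonempty convex sets $D$ and $\{\pi a:\langle w,a\rangle>m\}$ are disjoint. By the separating hyperplane theorem, there is $v=(v_\beta)\ne0$ with
$$
\sigma:=\sup_{b\in D}\langle v,b\rangle\ \le\ \inf\{\langle\pi^{\mathsf T}v,a\rangle:\langle w,a\rangle>m\}.
$$
The linear function on the right is bounded below on the half-space $\langle w,a\rangle>m$. Therefore $\pi^{\mathsf T}v=\tau w$ for some $\tau\ge0$, and $\sigma\le\tau m$. Since $\pi q$ is interior to $D$, we also have $\sigma>\langle v,\pi q\rangle=\tau\langle w,q\rangle$. These two inequalities rule out $\tau=0$.

Rescale $v$ so that $\tau=1$. Then $\sum_\beta\iota_\beta v_\beta=w$ and
$$
\sum_\beta\log B_{S_\beta}(v_\beta)=\sigma\le m .
$$
No summand is $-\infty$, so all are finite, and $v_\beta\in\operatorname{BR}(S_\beta)$ for every $\beta$. ∎

### Relations among triangular ratios

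Let $S=\Delta^d$ with $d\ge3$. Let $t_{\beta,i}$ be the exponent vector of the triangular ratio $p_{ii}p_{jk}/(p_{ij}p_{ik})$ of $P_\beta$, where $\{i,j,k\}=\{1,2,3\}$.

**Theorem 4** ([4, Theorem 3]). *A real vector $(r_{\beta,i})$ has the form $r_{\beta,i}=\langle t_{\beta,i},a\rangle$ for some $a\in\mathbb R^{\Delta^d}$ if and only if, for every $\gamma\in\Delta^{d-3}$,*
$$
\begin{aligned}
r_{\gamma+e_3,1}+r_{\gamma+e_1,3}&=r_{\gamma+e_2,1}+r_{\gamma+e_2,3},\\
r_{\gamma+e_3,2}+r_{\gamma+e_2,3}&=r_{\gamma+e_1,2}+r_{\gamma+e_1,3}.
\end{aligned}
$$
*These $(d-1)(d-2)$ relations are linearly independent.*

We use the polynomial encoding of [4], but replace its kernel computation and dimension count by a divisibility argument.

*Proof.* We must show that the displayed relations correspond to a basis of the space of dependencies $\sum\lambda_{\beta,i}t_{\beta,i}=0$. Identify the coordinate vector at $\alpha$ with the monomial $z^\alpha$, so that $t_{\beta,i}=z^\beta(z_i-z_j)(z_i-z_k)$. With $F_i=\sum_\beta\lambda_{\beta,i}z^\beta$, a dependency is an identity
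$$
F_1\,(z_1-z_2)(z_1-z_3)+F_2\,(z_2-z_1)(z_2-z_3)+F_3\,(z_3-z_1)(z_3-z_2)=0 .
$$
Setting $z_2=z_3$ shows that $F_1=(z_3-z_2)U$, and setting $z_1=z_3$ shows that $F_2=(z_3-z_1)V$, for unique forms $U,V$ of degree $d-3$. The identity is then equivalent to $F_3=(z_1-z_2)(U-V)$.

Thus dependencies correspond linearly and bijectively to pairs $(U,V)$. The $2\binom{d-1}{2}$ basis pairs $(z^\gamma,0)$ and $(0,z^\gamma)$ give the two displayed families of relations. ∎
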